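# Polylogarithmic savings for triples lacking equilateral trapezoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite abelian group $G$ of order $n$, Pratt defined $\operatorname{val}(G)$ as the largest number of solutions to $x+y+z=0$ in an equilateral trapezoid-free triple of subsets of $G$. Using the removal lemma, he improved the trivial bound $n^{3/2}$ to $o(n^{3/2})$, with a saving of inverse tower type. We show that $\operatorname{val}(G)=O(n^{3/2}/\log^c n)$ for an absolute constant $c>0$.

This follows from a more general result. In every finite abelian group, the arithmetic triangle removal lemma holds with a singly exponential bound whenever the solutions have polynomial small-set expansion.

## §1 Introduction

Let $G$ be a finite abelian group of order $n$. For $X,Y,Z\subseteq G$, write
$$W(X,Y,Z)=\{(x,y,z)\in X\times Y\times Z : x+y+z=0\}.$$
Pratt [12] calls $(X,Y,Z)$ *equilateral trapezoid-free* if, for all fixed $x'\in X$, $y'\in Y$, $z'\in Z$, each of the three systems
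$$x'+y+z=x+y'+z=0,\qquad x'+y+z=x+y+z'=0,\qquad x+y'+z=x+y+z'=0$$
has at most one solution $(x,y,z)\in X\times Y\times Z$. The maximum of $|W(X,Y,Z)|$ over such triples is denoted by $\operatorname{val}(G)$. The constructions used in the group-theoretic approach to matrix multiplication [3, 4] give rise to such triples, and for this reason Pratt raised the problem of bounding $\operatorname{val}(G)$ from above, particularly for cyclic groups.

The trivial bounds are $n\le \operatorname{val}(G)\le n^{3/2}$. Pratt proved that $\operatorname{val}(G)=o(n^{3/2})$ by means of the arithmetic removal lemma of Green [7], in the form due to Král', Serra and Vena [10]. With the bounds of Fox [5], this argument saves a factor of $2^{\Omega(\log^* n)}$. Pratt also observed that the theorem of Fox and Lovász [6] gives a power saving in $(\mathbb Z/q\mathbb Z)^m$ for fixed $q$. That theorem rests on the polynomial method and gives no saving in cyclic groups, where we know of no previous improvement on the bound coming from the removal lemma. We obtain a saving of a power of the logarithm in all abelian groups.

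**Theorem 1.** *There is an absolute constant $c>0$ such that every finite abelian group $G$ of order $n\ge2$ satisfies*
$$\operatorname{val}(G)=O\big(n^{3/2}/\log^c n\big).$$

**Remark.** Theorem 1 does not determine the order of $\operatorname{val}(G)$. In particular, the barriers for matrix multiplication proposed in [12] require power savings, which we do not prove.

The proof uses trapezoid-freeness only to ensure that small sets span few solutions. Let us say that a probability measure $\mu$ on $G^3$ is *$(K,\varepsilon)$-expanding* if
$$\mu(S\times T\times U)\le K\Big(\frac{|S||T||U|}{n^3}\Big)^{1/3+\varepsilon}\qquad\text{for all }S,T,U\subseteq G. \tag{1}$$

**Theorem 2.** *There is an absolute constant $C$ such that the following holds for all $K\ge2$ and $0<\varepsilon\le1/3$. If $W(X,Y,Z)$ supports a $(K,\varepsilon)$-expanding probability measure, then*
$$|W(X,Y,Z)|\ge\exp\big(-K^{C/\varepsilon}\big)\,n^2.$$

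The exponent $1/3$ in (1) is the natural threshold. If at least $3n/K$ elements must be deleted to destroy all solutions, then there are $n/K$ disjoint solutions, and the uniform measure on them satisfies (1) with $\varepsilon=0$. The case $\varepsilon=0$ thus contains the full arithmetic triangle removal lemma, for which only tower-type bounds are known in general groups. By Theorem 2, any fixed gain in the exponent reduces the tower to a single exponential. Our argument does not apply at $\varepsilon=0$.

### 1.1. Proof overview

For this discussion, take $G=\mathbb F_p^m$ and let $V$ be a subspace. Each solution $(x,y,z)$ determines three subsets of $V$, namely
$$(X-x)\cap V,\qquad (Y-y)\cap V,\qquad (Z-z)\cap V.$$
For a good proportion of the solutions, measured by $\mu$, all three have density at least $K^{-O(1)}$ in $V$. If $W(X,Y,Z)$ is small, they must therefore share a large non-trivial Fourier coefficient. The frequency may depend on the cosets involved. The usual proofs of the removal lemma refine $V$ by the frequencies of all cosets at once, so the codimension is exponentiated at every stage.

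We show that under (1) a single frequency is enough. Each element has only a short list of large frequencies. Choosing one from each list, we get three labellings of $G$ which agree on a $\mu$-random solution with probability $K^{-O(1)}$. If a label $\xi$ has densities $\alpha_\xi,\beta_\xi,\gamma_\xi$ in the three labellings, then by (1) and Hölder's inequality the probability of agreement is at most
$$K\sum_\xi(\alpha_\xi\beta_\xi\gamma_\xi)^{1/3+\varepsilon}\le K\max_\xi\beta_\xi^{\varepsilon}.$$
So one frequency is large for a proportion $K^{-O(1/\varepsilon)}$ of all $y$. Refining $V$ by that frequency alone gives an energy increment of $K^{-O(1/\varepsilon)}$.

In a general group we work with Bohr sets, following Bourgain [2] and Green [7]. Frequencies on a Bohr set are determined only up to a small error, so the three labellings agree only approximately. We restore exact agreement with locality-sensitive hashing, an idea of Indyk and Motwani [8]. Balancing each member of a family of sets separately, and then seeking one Bohr set that serves many members, is a technique used for skew corners by Beker [1], Jaber, Lovett and Ostuni [9], and Milićević [11].

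One stage of the iteration is stated as Proposition 8. Its proof has five steps.

- **Step 1. Dense neighbourhoods.** The three local densities are often all large at a $\mu$-random solution.
- **Step 2. Counting locally.** Either there are many solutions, or the local counts often differ from the product of these densities.
- **Step 3. Choosing frequencies.** In the second case we obtain three labellings that approximately agree.
- **Step 4. Finding a popular frequency.** We combine hashing with (1).
- **Step 5. The energy increment.** We add the popular frequency to the Bohr set.

Theorem 2 also applies to systems of solutions that are much sparser than those in Theorem 1. Here is an example.

**Corollary 3.** *Let $k\ge2$ and $n\ge2$. Suppose that each element of $X$, $Y$ and $Z$ occurs, in its own coordinate, in at most $n^{1/k}$ solutions. Suppose also that the bipartite graph $\{(x,y)\in X\times Y:-x-y\in Z\}$ has girth greater than $2k$. Then*
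$$|W(X,Y,Z)|=O\big(n^{1+1/k}/(\log n)^{c'/k}\big)$$
*for an absolute constant $c'>0$.*

*Proof.* We may assume that $W=W(X,Y,Z)$ is non-empty. Let $\mu$ be uniform on $W$ and put $K=6n^{1+1/k}/|W|\ge6$. Consider non-empty sets $S,T,U$ whose densities, in increasing order, are $\alpha\le\beta\le\gamma$. The degree bound gives $\mu(S\times T\times U)\le K\alpha$. A graph with $v$ vertices and girth greater than $2k$ has at most $v^{1+1/k}+v$ edges, so we also have $\mu(S\times T\times U)\le K\gamma^{1+1/k}$. For $\varepsilon=1/(15k)$,
$$\min(\alpha,\gamma^{1+1/k})\le\alpha^{2/3+2\varepsilon}\gamma^{(1+1/k)(1/3-2\varepsilon)}\le(\alpha\beta\gamma)^{1/3+\varepsilon}.$$
Thus $\mu$ is $(K,\varepsilon)$-expanding. Since $|W|\le n^{3/2}$, Theorem 2 gives $K^{15Ck}\ge\frac12\log n$. ∎

## §2 Preliminaries

Unless a measure is indicated, averages are uniform over $G$. Norms, inner products and convolutions are normalized accordingly. We write $\hat G$ for the group of homomorphisms $\xi:G\to\mathbb R/\mathbb Z$, $\|s\|$ for the distance from $s$ to $0$ in $\mathbb R/\mathbb Z$, and $\mathrm e(s)=\exp(2\pi i s)$. The Fourier transform is $\hat f(\xi)=\mathbb E_x f(x)\mathrm e(-\xi(x))$.

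### 2.1. Bohr sets

For non-empty $\Gamma\subseteq\hat G$ and $\rho>0$, let
$$\operatorname{Bohr}(\Gamma,\rho)=\{x\in G:\|\xi(x)\|<\rho\text{ for all }\xi\in\Gamma\}.$$
Its *rank* is $d=|\Gamma|$ and its *radius* is $\rho$. It is *regular* if
$$1-100d|\kappa|\le\frac{|\operatorname{Bohr}(\Gamma,(1+\kappa)\rho)|}{|\operatorname{Bohr}(\Gamma,\rho)|}\le1+100d|\kappa|\qquad\text{for }|\kappa|\le\frac1{100d}.$$
We use two standard facts, valid for $0<\rho\le1$; see [13, Section 4.4].

- We have $|\operatorname{Bohr}(\Gamma,\rho)|\ge\rho^dn$.
- There is $\rho'\in[\rho/2,\rho]$ for which $\operatorname{Bohr}(\Gamma,\rho')$ is regular.

The *kernel* of a Bohr set $B$ is $\sigma_B=(n/|B|)^2\,1_B*1_B$. It is non-negative, symmetric and supported on $B+B$, and it satisfies
$$\mathbb E\,\sigma_B=1,\qquad\|\sigma_B\|_\infty\le n/|B|,\qquad0\le\hat\sigma_B\le1.$$

Let $0<\delta<1$, and let $B=\operatorname{Bohr}(\Gamma,\rho)$ be regular, with rank $d$ and $\rho\le1$. We say that $B'=\operatorname{Bohr}(\Gamma',\rho')$ is *$\delta$-narrow in $B$* if $\Gamma'\supseteq\Gamma$ and $\rho'\le\delta\rho/(400d)$. For any $\Gamma'\supseteq\Gamma$, we can choose such a $B'$ to be regular and to have $\rho'\ge\delta\rho/(800d)$.

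**For the rest of this section, $B'$ is $\delta$-narrow in $B$, and $\sigma=\sigma_B$, $\sigma'=\sigma_{B'}$.**

**Lemma 4** (Small shifts). *If $k\in\operatorname{supp}\sigma'$, then $\|\sigma(\cdot+k)-\sigma\|_1\le\delta$, and $|\mathrm e(\xi(k))-1|\le\delta$ for all $\xi\in\Gamma'$.*

*Proof.* We have $k\in\operatorname{Bohr}(\Gamma',2\rho')$. The second claim follows because $4\pi\rho'\le\delta$. Also $B-k\subseteq\operatorname{Bohr}(\Gamma,(1+\kappa)\rho)$ with $\kappa=\delta/(200d)$, so regularity gives $|(B-k)\triangle B|\le\delta|B|$. Convolving with $(n/|B|)1_B$ does not increase the $L^1$ norm, and the first claim follows. ∎

### 2.2. Local densities

The next lemma describes what happens when narrowing a Bohr set gains little energy.

**Lemma 5.** *Let $S\subseteq G$, and put $f=1_S*\sigma$, $f'=1_S*\sigma'$ and $\Delta=\|f'\|_2^2-\|f\|_2^2+2\delta$. Then*

**(i)** $\mathbb E_{x,h}\,\sigma(h)\big(f'(x+h)-f(x)\big)^2\le\Delta$, *and in particular $\Delta\ge0$;*

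**(ii)** *for every $\tau>0$, the set $\{x\in S:f(x)\le\tau\}$ has density at most $\tau+\sqrt\Delta+2\delta$ in $G$.*

*Proof.* By Lemma 4, $|f(x+k)-f(x)|\le\delta$ for all $x$ and all $k\in\operatorname{supp}\sigma'$. Since $f'*\sigma=f*\sigma'$, we get
$$\|f'*\sigma-f\|_\infty\le\delta. \tag{2}$$
The left side of (i) equals $\|f'\|_2^2-2\langle f'*\sigma,f\rangle+\|f\|_2^2$, which is at most $\Delta$ by (2).

For (ii), note that $(1-\hat\sigma)^2\le1-\hat\sigma^2$, since $0\le\hat\sigma\le1$. Parseval's identity and (2) therefore give
$$\|f'-f'*\sigma\|_2^2\le\|f'\|_2^2-\|f'*\sigma\|_2^2\le\Delta.$$
Hence $\|f'-f\|_1\le\sqrt\Delta+\delta$. Let $L=\{x:f(x)\le\tau+\delta\}$. If $f(x)\le\tau$, then $1_L*\sigma'(x)=1$. So the density in question is at most
$$\langle1_S,1_L*\sigma'\rangle=\langle f',1_L\rangle\le\langle f,1_L\rangle+\|f'-f\|_1\le\tau+\sqrt\Delta+2\delta.\qquad∎$$

### 2.3. Large spectra and hashing

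Define a pseudometric on $\hat G$, with values in $[0,1/2]$, by
$$\operatorname{dist}_{B'}(\xi,\zeta)=\mathbb E_l\,\sigma'(l)\,\|\xi(l)-\zeta(l)\|.$$
The following is a form of the standard local Bessel inequality.

**Lemma 6** (Covering the spectrum). *Let $g:G\to[-1,1]$ and $0<\theta<1$, and put $\operatorname{Spec}=\{\xi:|\widehat{\sigma g}(\xi)|\ge\theta\}$. There is a set $\mathcal L\subseteq\operatorname{Spec}$ of size at most $2\theta^{-2}$ such that every $\xi\in\operatorname{Spec}$ satisfies $\operatorname{dist}_{B'}(\xi,\zeta)\le\delta\theta^{-2}$ for some $\zeta\in\mathcal L$.*

*Proof.* Take $\mathcal L\subseteq\operatorname{Spec}$ maximal subject to $\hat\sigma(\zeta-\zeta')\le\theta^2/2$ for all distinct $\zeta,\zeta'\in\mathcal L$. For suitable complex numbers $c_\zeta$ of modulus one, the Cauchy–Schwarz inequality gives
$$(\theta|\mathcal L|)^2\le\Big|\mathbb E_h\,\sigma(h)g(h)\sum_{\zeta\in\mathcal L}c_\zeta\mathrm e(-\zeta(h))\Big|^2\le\sum_{\zeta,\zeta'\in\mathcal L}\hat\sigma(\zeta-\zeta')\le|\mathcal L|+\frac{\theta^2}2|\mathcal L|^2.$$
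Thus $|\mathcal L|\le2\theta^{-2}$.

Let $\xi\in\operatorname{Spec}$. By maximality, there is $\zeta\in\mathcal L$ such that $\psi=\xi-\zeta$ has $\hat\sigma(\psi)>\theta^2/2$. For $l\in\operatorname{supp}\sigma'$, Lemma 4 gives
$$4\|\psi(l)\|\,\hat\sigma(\psi)\le|\mathrm e(\psi(l))-1|\,\hat\sigma(\psi)\le\|\sigma(\cdot+l)-\sigma\|_1\le\delta.$$
Hence $\|\psi(l)\|\le\delta\theta^{-2}$, and it remains to average over $l$. ∎

**Lemma 7** (Hashing). *For every integer $t\ge1$ there is a random map $\lambda:\hat G\to\{0,1\}^t$ such that, for all $\xi,\zeta\in\hat G$,*
$$\mathbb P\big(\lambda(\xi)=\lambda(\zeta)\big)=\big(1-2\operatorname{dist}_{B'}(\xi,\zeta)\big)^t.$$

*Proof.* Choose $l\in G$ with probability $\sigma'(l)/n$, and independently choose $s\in\mathbb R/\mathbb Z$ uniformly. Assign to $\xi$ the bit recording whether $\xi(l)+s\in[0,1/2)$. Given $l$, the bits of $\xi$ and $\zeta$ differ with probability $2\|\xi(l)-\zeta(l)\|$. Let $\lambda$ consist of $t$ independent bits of this kind. ∎

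## §3 Expanding systems of solutions

Given $X,Y,Z\subseteq G$, define the *energy* of a Bohr set $B$ by
$$\mathcal E(B)=\|1_X*\sigma_B\|_2^2+\|1_Y*\sigma_B\|_2^2+\|1_Z*\sigma_B\|_2^2\in[0,3].$$
The following proposition raises the energy by a polynomial amount while adding at most one frequency.

**Proposition 8.** *Let $K\ge2$ and $0<\varepsilon\le1/3$. There are $\eta,\delta\in(0,1)$, depending only on $K$ and $\varepsilon$ and satisfying $\eta,\delta\ge K^{-O(1/\varepsilon)}$, with the following property. Suppose that $W=W(X,Y,Z)$ supports a $(K,\varepsilon)$-expanding probability measure $\mu$. Let $B$ be a regular Bohr set of rank $d$ and radius $\rho\le1$. Then at least one of the following holds.*

**(a)** $|W|\ge\delta\,\big(\delta\rho/(800d)\big)^{2d}\,n^2$.

**(b)** *There is a regular Bohr set $\tilde B$, of rank at most $d+1$ and with radius between $\rho\,(\delta/(800d))^3$ and $\rho$, such that $\mathcal E(\tilde B)\ge\mathcal E(B)+\eta^2$.*

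We first deduce the two theorems.

*Proof of Theorem 2.* Start with the regular Bohr set $\operatorname{Bohr}(\{0\},1)=G$ and apply Proposition 8 repeatedly. The energy lies in $[0,3]$, so (b) can be used at most $3\eta^{-2}$ times. Put $D=1+3\eta^{-2}$. We reach a Bohr set of rank $d\le D$ and radius $\rho\ge(\delta/(800D))^{3D}$ for which (a) holds. Therefore
$$\log\frac{n^2}{|W|}=O\big(D^2\log(800D/\delta)\big)\le K^{O(1/\varepsilon)}.\qquad∎$$

*Proof of Theorem 1.* Let $(X,Y,Z)$ be equilateral trapezoid-free, with $W=W(X,Y,Z)$ non-empty. For $z\in Z$, put
$$X_z=\{x\in X:-x-z\in Y\},\qquad Y_z=\{y\in Y:-y-z\in X\}.$$
By the first of the three defining conditions, each pair $(x',y')$ lies in $X_z\times Y_z$ for at most one $z$. We now repeat the Cauchy–Schwarz argument behind Pratt's trivial bound. For $S,T,U\subseteq G$,
$$|W\cap(S\times T\times U)|\le\sum_{z\in U\cap Z}\big(|X_z\cap S|\,|Y_z\cap T|\big)^{1/2}\le\big(|S||T||U|\big)^{1/2}.$$
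In particular $|W|\le n^{3/2}$, and the uniform measure on $W$ is $(K,1/6)$-expanding with $K=2n^{3/2}/|W|\ge2$. Theorem 2 gives
$$K^{6C}\ge\log(n^2/|W|)\ge\tfrac12\log n.$$
This is the required bound, with $c=1/(6C)$. ∎

It remains to prove Proposition 8. We use the following parameters.

- The thresholds for local densities and for Fourier coefficients are
$$\tau=2^{-8}K^{-3},\qquad\theta=\tau^3/32.$$
- The popularity of the frequency that we shall find, and the length of the hash, are
$$\omega=\frac12\Big(\frac{\theta^9}{8K}\Big)^{2/\varepsilon},\qquad t=\big\lceil10\theta^{-1}\log(1/\omega)\big\rceil.$$
- The two quantities in the proposition are
$$\eta=\theta\sqrt\omega/8,\qquad\delta=\eta^2\theta^2/t.$$

Both $\eta$ and $\delta$ are at least $K^{-O(1/\varepsilon)}$. Note also that $\delta\le\eta^2/18$.

*Proof of Proposition 8.* Write $B_0=B=\operatorname{Bohr}(\Gamma,\rho)$. Choose regular Bohr sets $B_1,B_2$ with frequency set $\Gamma$ such that, for $i=0,1$, the set $B_{i+1}$ is $\delta$-narrow in $B_i$ and has radius at least $\delta/(800d)$ times that of $B_i$. A further set $B_3$ will be chosen in Step 5. Write
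$$\sigma_i=\sigma_{B_i},\qquad a_i=1_X*\sigma_i,\qquad b_i=1_Y*\sigma_i,\qquad c_i=1_Z*\sigma_i.$$
Let $\Delta_i(S)\ge0$ be the quantity $\Delta$ of Lemma 5 for the set $S$ and the pair $B_i,B_{i+1}$. Then
$$\mathcal E(B_j)-\mathcal E(B_0)=\sum_{i<j}\big(\Delta_i(X)+\Delta_i(Y)+\Delta_i(Z)\big)-6j\delta. \tag{3}$$
If $\mathcal E(B_2)\ge\mathcal E(B_0)+\eta^2$, then (b) holds with $\tilde B=B_2$. By (3), we may therefore assume that
$$\Delta_i(X),\ \Delta_i(Y),\ \Delta_i(Z)\le2\eta^2\qquad(i=0,1). \tag{4}$$

Below, $\mathbb E_\mu$ denotes expectation over $(x,y,z)$ chosen according to $\mu$. Taking two of the sets in (1) to be $G$, we see that for every $S\subseteq G$,
$$\mu(x\in S),\ \mu(y\in S),\ \mu(z\in S)\le K(|S|/n)^{1/3}. \tag{5}$$

**Step 1. Dense neighbourhoods.** By Lemma 5(ii) and (4), each of the sets
$$\{x\in X:a_0(x)\le\tau\},\qquad\{y\in Y:b_1(y)\le\tau\},\qquad\{z\in Z:c_0(z)\le\tau\}$$
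has density at most $\tau+\sqrt2\eta+2\delta\le2\tau$. By (5), each of the three corresponding events has $\mu$-probability at most $K(2\tau)^{1/3}\le1/4$. Since $\mu$ is supported on $X\times Y\times Z$, it follows that
$$\mathbb E_\mu\,a_0(x)b_1(y)c_0(z)\ge\tau^3/4=8\theta. \tag{6}$$

**Step 2. Counting locally.** Put $\varphi=\sqrt{\sigma_0}$, so that $\|\varphi\|_2=1$. For $(x,y,z)\in W$, define
$$\Lambda(x,y,z)=\mathbb E_{h,k}\,\varphi(h)\varphi(h+k)\sigma_1(k)\,1_X(x+h)\,1_Y(y+k)\,1_Z(z-h-k).$$
As $(h,k)$ runs over $G^2$, the triple $(x+h,y+k,z-h-k)$ runs over every zero-sum triple exactly once. Hence
$$\Lambda(x,y,z)\le\|\sigma_0\|_\infty\|\sigma_1\|_\infty\frac{|W|}{n^2}\le\frac{|W|}{|B_0||B_1|}.$$
If $\mathbb E_\mu\Lambda\ge2\theta$, then (a) follows from the lower bound on the sizes of Bohr sets. We may thus assume that
$$\mathbb E_\mu\Lambda\le2\theta. \tag{7}$$

For each $y\in G$, consider the balanced function
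$$g_y(k)=1_Y(y+k)-b_1(y),$$
which takes values in $[-1,1]$. Write $\Lambda=\Lambda'+\Lambda''$, where $\Lambda'$ and $\Lambda''$ are obtained by replacing $1_Y(y+k)$ with $b_1(y)$ and $g_y(k)$ respectively.

We first estimate $\Lambda'$. For $k\in\operatorname{supp}\sigma_1$, Lemma 4 gives
$$\|\varphi(\cdot+k)-\varphi\|_2^2\le\|\sigma_0(\cdot+k)-\sigma_0\|_1\le\delta.$$
Replacing $\varphi(h+k)$ by $\varphi(h)$ therefore changes $\Lambda'$ by at most $\sqrt\delta$. After averaging over $k$, we obtain
$$\Lambda'(x,y,z)\ge b_1(y)\,\mathbb E_h\,\sigma_0(h)1_X(x+h)c_1(z-h)-\sqrt\delta\ \ge\ a_0(x)b_1(y)c_0(z)-R(z)-\sqrt\delta,$$
where
$$R(z)=\mathbb E_h\,\sigma_0(h)\,|c_1(z-h)-c_0(z)|\in[0,1].$$
By Lemma 5(i) and (4), we have $\|R\|_2^2\le2\eta^2$. So the set $\{z:R(z)>\theta\}$ has density at most $2\eta^2\theta^{-2}\le\omega$. By (5) and the assumption $\varepsilon\le1/3$,
$$\mathbb E_\mu R(z)\le\theta+K\omega^{1/3}\le3\theta/2.$$
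As $\sqrt\delta\le\theta/2$, inequality (6) yields $\mathbb E_\mu\Lambda'\ge6\theta$.

Together with (7), this gives $\mathbb E_\mu|\Lambda''|\ge4\theta$. The Cauchy–Schwarz inequality in $h$ shows that $|\Lambda''|\le1$, and so
$$\mu\big(|\Lambda''|\ge2\theta\big)\ge2\theta. \tag{8}$$

**Step 3. Choosing frequencies.** For $x,y,z\in G$, define
$$p_x(h)=\varphi(h)1_X(x+h),\qquad q_y(k)=\sigma_1(k)g_y(k),\qquad r_z(l)=\varphi(l)1_Z(z-l).$$
Then
$$\Lambda''(x,y,z)=\langle p_x*q_y,r_z\rangle=\sum_\xi\hat p_x(\xi)\,\hat q_y(\xi)\,\overline{\hat r_z(\xi)},$$
and
$$\sum_\xi|\hat p_x(\xi)|^2\le1,\qquad\sum_\xi|\hat r_z(\xi)|^2\le1,\qquad\max_\xi|\hat q_y(\xi)|\le1.$$

Write $\operatorname{dist}=\operatorname{dist}_{B_2}$ and $\nu=\delta\theta^{-2}=\eta^2/t$. Apply Lemma 6 to $g_y$ and the pair $B_1,B_2$. It covers the set $\operatorname{Spec}_y=\{\xi:|\hat q_y(\xi)|\ge\theta\}$ by closed balls of radius $\nu$ whose centres form a set $\mathcal L_y\subseteq\operatorname{Spec}_y$ of size at most $2\theta^{-2}$. Let $G_0$ be the set of $y\in G$ for which $\mathcal L_y$ is non-empty.

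Suppose that $|\Lambda''(x,y,z)|\ge2\theta$. The frequencies outside $\operatorname{Spec}_y$ contribute at most $\theta$ in absolute value. Hence $y\in G_0$, and some $\zeta\in\mathcal L_y$ satisfies
$$\sum_{\operatorname{dist}(\xi,\zeta)\le\nu}|\hat p_x(\xi)||\hat r_z(\xi)|\ge\theta^3/2.$$
By the Cauchy–Schwarz inequality,
$$\Big(\sum_{\operatorname{dist}(\xi,\zeta)\le\nu}|\hat p_x(\xi)|^2\Big)\Big(\sum_{\operatorname{dist}(\xi,\zeta)\le\nu}|\hat r_z(\xi)|^2\Big)\ge\theta^6/4. \tag{9}$$

We now choose maps $\xi_1,\xi_3:G\to\hat G$ and $\xi_2:G_0\to\hat G$ at random, with all values independent.

- The value $\xi_1(x)$ equals each $\xi$ with probability at least $|\hat p_x(\xi)|^2$.
- The value $\xi_2(y)$ is uniform in $\mathcal L_y$.
- The value $\xi_3(z)$ equals each $\xi$ with probability at least $|\hat r_z(\xi)|^2$.

Call a triple $(x,y,z)$ *coherent* if $y\in G_0$ and both $\xi_1(x)$ and $\xi_3(z)$ lie within distance $\nu$ of $\xi_2(y)$. By (9), a triple with $|\Lambda''|\ge2\theta$ is coherent with probability at least $(\theta^2/2)(\theta^6/4)=\theta^8/8$. By (8), we may fix the three maps so that
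$$\mu(\text{coherent triples})\ge\theta^9/4. \tag{10}$$

**Step 4. Finding a popular frequency.** Let $\lambda:\hat G\to\{0,1\}^t$ be the random map given by Lemma 7 for $\operatorname{dist}$. For $v\in\{0,1\}^t$, define
$$S_v=\{x\in G:\lambda(\xi_1(x))=v\},\quad T_v=\{y\in G_0:\lambda(\xi_2(y))=v\},\quad U_v=\{z\in G:\lambda(\xi_3(z))=v\}.$$
Let $\alpha_v,\beta_v,\gamma_v$ be the densities of these sets in $G$.

The three frequencies of a coherent triple receive the same hash with probability at least $1-4t\nu=1-4\eta^2\ge1/2$. So (10) implies that
$$\mathbb E_\lambda\sum_v\mu(S_v\times T_v\times U_v)\ge\theta^9/8.$$
On the other hand, each of the sequences $(\alpha_v)$, $(\beta_v)$, $(\gamma_v)$ has sum at most $1$. For every $\lambda$, inequality (1) and Hölder's inequality therefore give
$$\sum_v\mu(S_v\times T_v\times U_v)\le K\big(\max_v\beta_v\big)^{\varepsilon}\sum_v(\alpha_v\beta_v\gamma_v)^{1/3}\le K\Big(\sum_v\beta_v^2\Big)^{\varepsilon/2}.$$
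By the concavity of $s\mapsto s^{\varepsilon/2}$ and Lemma 7, we conclude that
$$2\omega=\Big(\frac{\theta^9}{8K}\Big)^{2/\varepsilon}\le\mathbb E_\lambda\sum_v\beta_v^2=\frac1{n^2}\sum_{y,y'\in G_0}\big(1-2\operatorname{dist}(\xi_2(y),\xi_2(y'))\big)^t.$$
The pairs at distance greater than $\theta/20$ contribute at most $\exp(-t\theta/10)\le\omega$ to the right side. The remaining pairs thus have density at least $\omega$ in $G^2$. Fix a suitable $y'$ and put $\xi_0=\xi_2(y')$. Then the set
$$P=\{y\in G_0:\operatorname{dist}(\xi_2(y),\xi_0)\le\theta/20\}$$
has density at least $\omega$ in $G$.

**Step 5. The energy increment.** Choose a regular Bohr set $B_3$ with frequency set $\Gamma\cup\{\xi_0\}$ which is $\delta$-narrow in $B_2$ and has radius at least $\delta/(800d)$ times that of $B_2$. Its rank and radius are as required in (b).

Let $y\in P$ and put $\xi=\xi_2(y)$, so that $|\hat q_y(\xi)|\ge\theta$. In the average defining $\hat q_y(\xi)$, shift $k$ by $l\in\operatorname{supp}\sigma_2$ and average over $l$ with weight $\sigma_2$. Lemma 4 and the triangle inequality give
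$$\theta\le\mathbb E_k\,\sigma_1(k)\,\Big|\mathbb E_l\,\sigma_2(l)\,g_y(k+l)\,\mathrm e(-\xi(l))\Big|+\delta.$$

We make three changes to the inner average.

- Replacing $\xi$ by $\xi_0$ changes it by at most $2\pi\operatorname{dist}(\xi,\xi_0)\le\theta/3$.
- Shifting $l$ by any $m\in\operatorname{supp}\sigma_3$ in the last two factors changes it by at most $\delta$, by Lemma 4.
- Removing the resulting factor $\mathrm e(-\xi_0(m))$ changes it by at most $\delta$, again by Lemma 4.

Now average over $m$ with weight $\sigma_3$, using the identity
$$\mathbb E_m\,\sigma_3(m)g_y(k+l+m)=b_3(y+k+l)-b_1(y).$$
We find that every $y\in P$ satisfies
$$\mathbb E_{k,l}\,\sigma_1(k)\sigma_2(l)\,\big|b_3(y+k+l)-b_1(y)\big|\ge\frac{2\theta}3-3\delta\ge\frac\theta2.$$
Since $P$ has density at least $\omega$, it follows that
$$\Big(\mathbb E_{y,k,l}\,\sigma_1(k)\sigma_2(l)\,\big(b_3(y+k+l)-b_1(y)\big)^2\Big)^{1/2}\ge\frac{\theta\sqrt\omega}2=4\eta.$$

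Add and subtract $b_2(y+k)$ inside the square. By the triangle inequality and Lemma 5(i), the left side is at most $\sqrt{\Delta_2(Y)}+\sqrt{\Delta_1(Y)}$. In view of (4), this forces $\Delta_2(Y)\ge4\eta^2$. All the quantities $\Delta_i$ in (3) are non-negative, so
$$\mathcal E(B_3)-\mathcal E(B_0)\ge4\eta^2-18\delta\ge\eta^2.$$
Thus (b) holds with $\tilde B=B_3$. ∎
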